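\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\essinf}{\operatorname{essinf}}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\renewcommand{\refname}{Bibliography}

\begin{document}
\title[Almost bounded potentials in the parabolic Anderson model]{A short proof of the asymptotics for almost bounded potentials in the parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
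\maketitle

\begin{quote}\small
{\bf Abstract.} Van der Hofstad, K\"onig and M\"orters found the first two terms of the moment asymptotics and of the almost-sure asymptotics for the parabolic Anderson model with an almost bounded potential. We give a short proof of both results under the original hypotheses. Young's inequality for the Cram\'er transform bounds the principal eigenvalue, for every realisation of the potential, by a deterministic variational expression plus a sum of independent variables with exponential tails. This estimate makes the analysis of random walk local times unnecessary, and no truncation or compactness argument is needed. Apart from basic regular variation, the analytic inputs are the logarithmic Sobolev and Gagliardo--Nirenberg inequalities on $\R^d$.
\end{quote}

\section{Introduction and main results}

\subsection{The parabolic Anderson model}
Let $\xi=(\xi(x)\colon x\in\Z^d)$ be independent and identically distributed with values in $[-\infty,\infty)$. We write $\Prob$ and $\langle\,\cdot\,\rangle$ for probability and expectation with respect to $\xi$. The parabolic Anderson model is the equation
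\[
\partial_t v=\Delta v+\xi v\quad\text{on }(0,\infty)\times\Z^d,\qquad v(0,\cdot\,)=\mathbf 1_{\{0\}},
\]
where $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$. Let $X$ be the random walk with generator $\Delta$, started at $z$ under $\P_z$. By the Feynman--Kac formula \cite{GM90}, the total mass $U(t)=\sum_x v(t,x)$ equals $U(t,0)$, where
\begin{equation}\label{FK}
U(t,z)=\E_z\exp\Big\{\int_0^t\xi(X_\sigma)\,d\sigma\Big\}.
\end{equation}

Van der Hofstad, K\"onig and M\"orters \cite{HKM06} divided the potentials with regular upper tails into four universality classes. Three of them had been treated in \cite{GM98} and \cite{BK01}. The two theorems of \cite{HKM06} determine the growth of $U(t)$ in the remaining class, that of the \emph{almost bounded} potentials. We reprove both.

Section~\ref{sec-reg} introduces the hypotheses and the scales, and Section~\ref{sec-res} states the theorems. In Section~\ref{sec-earlier} we compare our argument with earlier ones. Section~\ref{sec-var} records the two functional inequalities that we use.

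\subsection{Regularity assumptions}\label{sec-reg}
Suppose that $H(t)=\log\langle e^{t\xi(0)}\rangle$ is finite for all $t>0$, and put $H(0)=0$. Then $H$ is convex on $[0,\infty)$, and $H(t)/t$ is nondecreasing. The following is case~(3) of \cite{HKM06}, that is, Assumptions (H) and (K) there with $\gamma=1$ and $\kappa^*=0$.

\medskip\noindent
{\bf Assumption (HK).} \emph{There are $\rho>0$ and a continuous function $\kappa>0$ such that $\kappa(t)/t$ is slowly varying and tends to zero, and}
\begin{equation}\label{HK}
\lim_{t\uparrow\infty}\frac{H(ty)-yH(t)}{\kappa(t)}=\rho\,y\log y\qquad\text{for all }y>0.
\end{equation}

\noindent
The scale functions $\alpha$ and $\beta$ are defined, for large $t$, by
\begin{equation}\label{scales}
\frac{\kappa(s(t))}{s(t)}=\frac1{\alpha(t)^2}\quad\text{with}\quad s(t)=\frac t{\alpha(t)^d},
\qquad\text{and}\qquad \frac{\beta(t)}{\alpha(\beta(t))^2}\sim d\log t,
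\end{equation}
where $s(t)$ and $\beta(t)$ tend to infinity. With $s=s(t)$ we abbreviate
\[
m(t)=\frac{H(s)}s,\qquad N(t)=\frac t{\alpha(t)^2},\qquad
\widehat H_t(y)=\frac{H(sy)-yH(s)}{\kappa(s)}.
\]
The letter $C$ denotes constants that depend only on $d$ and $\rho$.

We use three standard facts on regular variation \cite[Theorem~1.2.1, Proposition~1.3.6, Theorem~1.5.12]{BGT87}. If $\ell$ is slowly varying, then $\ell(kt)/\ell(t)\to1$ locally uniformly in $k>0$. Moreover, $\ell(t)=t^{o(1)}$. Finally, a regularly varying function $f$ of index one has an asymptotic inverse $f^*$, again regularly varying of index one, with $f^*(f(t))\sim f(f^*(t))\sim t$.

\begin{lemma}[The scale functions]\label{lem-scales}
Under Assumption (HK) the following hold as $t\uparrow\infty$.
\begin{itemize}
\item[(i)] $\alpha$ is slowly varying and tends to infinity. Furthermore, $\beta(t)=(\log t)^{1+o(1)}$, and $\beta(t')\sim\beta(t)$ whenever $\log t'\sim\log t$.
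\item[(ii)] There are $\eta_t\to0$ such that $|\widehat H_t(y)-\rho y\log y|\le\eta_t\,(1+y^{1+2/d})$ for all $y\ge0$.
\item[(iii)] $m(t)=O(t)$. If $u\sim kt$ with $k>0$, then $m(u)=m(t)+(\rho\log k+o(1))\,\alpha(t)^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ell(s)=\kappa(s)/s$ and $h(s)=H(s)/s$.

(i) With $f(s)=s\,\ell(s)^{-d/2}$, the first relation in \eqref{scales} reads $f(s(t))=t$. Hence $s(t)\sim f^*(t)$, and $\alpha(t)=(t/s(t))^{1/d}$ is slowly varying. It diverges because $\ell\to0$. Likewise $\beta(t)\sim N^*(d\log t)$, which gives the claims on $\beta$.

(ii) The functions $\widehat H_t$ are convex, so they converge uniformly on compact subsets of $(0,\infty)$. It remains to consider small and large $y$. Since $\widehat H_t\le0$ on $[0,1]$, convexity gives, for $0\le y\le\delta<\frac12$,
\[
0\ge\widehat H_t(y)\ge2\widehat H_t(\delta)-\widehat H_t(2\delta-y)\ge2\widehat H_t(\delta)\longrightarrow2\rho\,\delta\log\delta,
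\]
and this limit vanishes as $\delta\downarrow0$. For all large $s$ we have $h(2s)-h(s)\le\rho\,\ell(s)$ and $\ell(2s)\le2^{1/d}\ell(s)$. Summing over $s,2s,4s,\dots$ and using that $h$ is monotone, we get
\begin{equation}\label{potter}
0\le h(sy)-h(s)\le C\ell(s)\,y^{1/d}\qquad\text{for }y\ge1.
\end{equation}
Thus $|\widehat H_t(y)-\rho y\log y|\le Cy^{1+1/d}$ for $y\ge1$ and large $t$. This bound is $o(y^{1+2/d})$ as $y\uparrow\infty$, and (ii) follows.

(iii) The first claim follows from \eqref{potter} with $s$ fixed. For the second, note that $y=s(u)/s(t)\to k$ and $m(u)-m(t)=\alpha(t)^{-2}\widehat H_t(y)/y$.
\end{proof}

\subsection{Long time behaviour for almost bounded potentials}\label{sec-res}
The following are Theorems~1.4 and~1.7 of \cite{HKM06}. Put
\[
\chi=\rho d\Big(1-\frac12\log\frac\rho\pi\Big),\qquad \widetilde\chi=\chi+\rho\log\frac\rho e.
\]

\begin{theorem}[Moment asymptotics]\label{thm-mom}
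Under Assumption (HK), for every $p\in(0,\infty)$,
\begin{equation}\label{result1}
\frac1{pt}\log\langle U(t)^p\rangle=m(pt)-\frac{\chi+o(1)}{\alpha(pt)^2}\qquad\text{as }t\uparrow\infty.
\end{equation}
\end{theorem}

\begin{theorem}[Almost-sure asymptotics]\label{thm-as}
If Assumption (HK) holds and $\essinf\xi(0)>-\infty$, then, almost surely,
\begin{equation}\label{result2}
\frac1t\log U(t)=m(\beta(t))-\frac{\widetilde\chi+o(1)}{\alpha(\beta(t))^2}\qquad\text{as }t\uparrow\infty.
\end{equation}
\end{theorem}

\subsection{Earlier work and the idea of the proof}\label{sec-earlier}
The proof in \cite{HKM06} averages \eqref{FK} over $\xi$ and studies the resulting functional of the local times of $X$. It needs a large deviation principle for rescaled local times \cite{GKS07}, a combinatorial estimate for high moments of self-intersection numbers, a bound on the joint density of the local times \cite{BHK07}, and the asymptotics of a lattice variational problem \cite{GH99}. For the almost-sure lower bound it constructs a box in which the potential dominates a given profile at every site, and it uses estimates for eigenvalues and eigenfunctions from \cite{BK01}. None of these ingredients is used below.

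We work with the Rayleigh--Ritz formula for the principal eigenvalue, a supremum of affine functions of $\xi$. The closest earlier approach is that of Metzger \cite{Me11}. He obtains a lower bound by exchanging this supremum with the expectation, as we do. He notes that the exchange is not available for the upper bound, and his two bounds have different constants. Our main observation, Proposition~\ref{prop-key}, is that the exchange can be made in the upper bound too, at the price of a small change of time and a factor $t$ per site. The relevant boxes have only $t^{o(1)}$ sites, so this price is negligible. Gr\"uninger and K\"onig \cite{GK09} make a related comparison of the eigenvalue with the \emph{limiting} rate function of the potential, for which they have to truncate the potential. We use the exact Cram\'er transform of $\xi(0)$, which needs no truncation.

The other steps are versions of known arguments, and we prove them in full. The exponential integrability of the Cram\'er transform is classical, see \cite[Lemma~5.1.14]{DZ98}, and the potential is compared with a field of exponential variables already in \cite{GM98}. Lemma~\ref{lem-eig} collects standard comparisons; its last part is the IMS localisation, used for this model in \cite{GK00,BK01}. Finite element interpolation was applied to the model by K\"onig and Schmidt \cite{KS10}. Section~\ref{sec-as} follows the Borel--Cantelli scheme of \cite{BK01,HKM06}. In its lower bound we control just one linear statistic per box, as Chen \cite{Ch12} does for Poisson potentials.

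\subsection{Two inequalities and the constant $\chi$}\label{sec-var}
For nonzero $G\in H^1(\R^d)$ and $a>0$, the logarithmic Sobolev inequality \cite[Theorem~8.14]{LL01} and the Gagliardo--Nirenberg inequality \cite{Ni59} state that
\begin{gather}
\int G^2\log\frac{G^2}{\|G\|_2^2}+d(1+\log a)\|G\|_2^2\le\frac{a^2}\pi\|\nabla G\|_2^2,\label{LSI}\\
\int|G|^{2+4/d}\le C\,\|\nabla G\|_2^2\,\|G\|_2^{4/d}.\label{GN}
\end{gather}
They produce the constant $\chi$ in the upper bounds. For the lower bounds put
\[
\chi_\varphi=\|\nabla\varphi\|_2^2-\rho\int\varphi^2\log\varphi^2.
\]
For $\varphi(x)=(\rho/\pi)^{d/4}e^{-\rho|x|^2/2}$ one computes $\chi_\varphi=\chi$. By cutting off and normalising this Gaussian we find nonnegative $\varphi\in C_c^\infty(\R^d)$ with $\|\varphi\|_2=1$ and $\chi_\varphi$ arbitrarily close to $\chi$.

\medskip
Section~\ref{sec-aux} contains three estimates that do not depend on Assumption (HK). We prove Theorem~\ref{thm-mom} in Section~\ref{sec-mom} and Theorem~\ref{thm-as} in Section~\ref{sec-as}.

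\section{Auxiliary results on principal eigenvalues}\label{sec-aux}

Let $B_r=[-r,r]^d\cap\Z^d$. For a finite nonempty set $B\subset\Z^d$, let $\Gcal(B)$ be the set of $g\colon\Z^d\to[0,1]$ that vanish outside $B$ and satisfy $\sum_xg(x)^2=1$. With the convention $0\cdot(-\infty)=0$, put
\begin{equation}\label{RR}
\Ecal(g)=\sum_{x\in\Z^d}\sum_{i=1}^d\big(g(x+e_i)-g(x)\big)^2,\qquad
\lambda(B)=\sup_{g\in\Gcal(B)}\Big\{\sum_x\xi(x)g(x)^2-\Ecal(g)\Big\}.
\end{equation}
Thus $\lambda(B)$ is the top eigenvalue of the restriction $A_B$ of $\Delta+\xi$ to $\{x\in B\colon\xi(x)>-\infty\}$ with zero boundary condition, and $\lambda(B)=-\infty$ if that set is empty. It is nondecreasing in $B$. Its deterministic counterpart is
\[
\Gamma_B(t)=\sup_{g\in\Gcal(B)}\Big\{\frac1t\sum_xH\big(tg(x)^2\big)-\Ecal(g)\Big\}.
\]
By independence, $\langle e^{t\lambda(B)}\rangle\ge e^{t\Gamma_B(t)}$. The reverse inequality nearly holds.

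\begin{prop}[Exchanging supremum and expectation]\label{prop-key}
For $t>0$ and $0<\theta<1$,
\[
\big\langle e^{t\lambda(B)}\big\rangle\le(1-\theta)^{-|B|}\,e^{t\,\Gamma_B(t/\theta)}.
\]
\end{prop}

\begin{proof}
The variables $W(x)=\sup_{y\ge0}\{y\xi(x)-H(y)\}$ are independent and nonnegative. For $w\ge0$, the event $\{W(x)>w\}$ is the union over $y>0$ of the nested events $\{\xi(x)>(w+H(y))/y\}$. By Markov's inequality each of these has probability at most $e^{-w}$. Hence $\Prob\{W(x)>w\}\le e^{-w}$, and so $\langle e^{\theta W(x)}\rangle\le(1-\theta)^{-1}$.

Let $u=t/\theta$. For every $g\in\Gcal(B)$ we have $ug(x)^2\xi(x)\le H(ug(x)^2)+W(x)$. Inserting this in \eqref{RR} gives
\[
t\lambda(B)\le t\,\Gamma_B(u)+\theta\sum_{x\in B}W(x).
\]
Now exponentiate and take expectations.
\end{proof}

The next lemma passes from the total mass to eigenvalues, and from large sets to small boxes. It holds for every realisation of $\xi$. Define the nondecreasing function
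\begin{equation}\label{Lambda}
\Lambda(t)=\sup_{j\in\N_0}\big\{\lambda(B_{(j+30d)t})-j\big\}.
\end{equation}

\begin{lemma}\label{lem-eig}
For $t,r\ge1$ and every finite nonempty $B\subset\Z^d$,
\begin{itemize}
\item[(i)] $\max_{z\in B}U(t,z)\ge e^{t\lambda(B)}$,
\item[(ii)] $U(t)\le Ct^de^{t\Lambda(t)}$,
\item[(iii)] $\lambda(B)\le\max_{z\in B+B_r}\lambda(z+B_r)+Cr^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The paths that stay in $B$ contribute $(e^{tA_B}\mathbf1)(z)$ to \eqref{FK}, to be read as zero if $\xi(z)=-\infty$.

(i) We may assume that $\lambda(B)>-\infty$. Take a principal eigenvector $f\ge0$ of $A_B$ and a site $z$ with $\max f=f(z)=1$. Then $U(t,z)\ge(e^{tA_B}f)(z)=e^{t\lambda(B)}$.

(ii) Paths with at most $30dt$ jumps stay in $B_{30dt}$. By the Cauchy--Schwarz inequality they contribute at most $|B_{30dt}|^{1/2}e^{t\Lambda(t)}$. The probability of exactly $n>30dt$ jumps is
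\[
e^{-2dt}(2dt)^n/n!\le e^{-2dt}(e/15)^n.
\]
Such a path stays in $B_n$, and there $\xi\le2d+\lambda(B_n)\le2d+\Lambda(t)+n/t$. To see this, test \eqref{RR} with the indicator of a site, and take $j=\lfloor n/t\rfloor$ in \eqref{Lambda}. These paths therefore contribute at most $(e^2/15)^ne^{t\Lambda(t)}\le2^{-n}e^{t\Lambda(t)}$. Now sum over $n$.

(iii) Let $\phi\in\Gcal(B_r)$ be proportional to $(r-|x|_\infty)_+$, so that $\Ecal(\phi)\le Cr^{-2}$. For $g\in\Gcal(B)$ put $g_z(x)=\phi(x-z)g(x)$. Then $\sum_zg_z^2=g^2$, and $g_z=0$ unless $z\in B+B_r$. Expanding the squares gives
\[
\sum_z\big(g_z(x+e_i)-g_z(x)\big)^2=\big(g(x+e_i)-g(x)\big)^2+g(x)g(x+e_i)\sum_z\big(\phi(z+e_i)-\phi(z)\big)^2.
\]
Since $\sum_xg(x)g(x+e_i)\le1$, it follows that $\sum_z\Ecal(g_z)\le\Ecal(g)+\Ecal(\phi)$. Hence
\[
\sum_x\xi(x)g(x)^2-\Ecal(g)-\Ecal(\phi)\le\sum_z\Big\{\sum_x\xi(x)g_z(x)^2-\Ecal(g_z)\Big\}\le\sum_z\lambda(z+B_r)\|g_z\|_2^2,
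\]
and the weights $\|g_z\|_2^2$ sum to one.
\end{proof}

To estimate $\Gamma_B$ we transfer \eqref{LSI} and \eqref{GN} to the lattice.

\begin{lemma}\label{lem-lattice}
For every finite $B$, every $g\in\Gcal(B)$ and every $a\ge1$,
\[
\sum_xg(x)^2\log g(x)^2\le\Big(\frac{a^2}\pi+C(1+\log a)\Big)\Ecal(g)-d(1+\log a),\qquad\sum_xg(x)^{2+4/d}\le C\Ecal(g).
\]
\end{lemma}

\begin{proof}
For $x\in\R^d$ let $T(x)=\prod_j(1-|x_j|)_+$, and define $T_i$ by replacing the $i$th factor with $\mathbf1_{[0,1)}(x_i)$. Each of these functions has integral one, and its integer translates sum to one. The interpolation $G(x)=\sum_zg(z)T(x-z)$ lies in $H^1(\R^d)$, and
\[
\partial_iG(x)=\sum_z\big(g(z+e_i)-g(z)\big)T_i(x-z)\qquad\text{almost everywhere}.
\]
So $\|\nabla G\|_2^2\le\Ecal(g)$ by Jensen's inequality. Furthermore,
\[
D:=1-\|G\|_2^2=\frac12\sum_{y,z}\big(g(y)-g(z)\big)^2\int T(x-y)T(x-z)\,dx\in[0,C\Ecal(g)],
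\]
because only pairs with $|y-z|_\infty\le1$ contribute, and these are joined by at most $d$ edges.

The function $\Psi(w)=w^2\log w^2-3w^2$ is concave on $[0,1]$, as $\Psi''(w)=2\log w^2$. Jensen's inequality thus gives $\sum_z\Psi(g(z))\le\int\Psi(G)$. Together with $\|G\|_2\le1$ and \eqref{LSI}, this yields
\[
\sum_zg(z)^2\log g(z)^2\le\int G^2\log G^2+3D\le\frac{a^2}\pi\Ecal(g)-d(1+\log a)(1-D)+3D,
\]
which proves the first inequality. The second follows from \eqref{GN}, since $G\ge2^{-d}g(z)$ on the unit cube centred at $z$.
\end{proof}

\section{The moment asymptotics: Proof of Theorem~\ref{thm-mom}}\label{sec-mom}

We write $\alpha=\alpha(t)$. By Lemma~\ref{lem-scales}(i), $N(t)=t^{1+o(1)}$, so all powers of $t$ are $e^{o(N(t))}$. Since $\kappa(s(t))=N(t)\alpha^{-d}$, the definition of $\widehat H_t$ gives, for $g\in\Gcal(B)$ and $k>0$,
\begin{equation}\label{identity}
\sum_xH\big(ktg(x)^2\big)=kt\,m(t)+N(t)\,\alpha^{-d}\sum_{x\in B}\widehat H_t\big(k\alpha^dg(x)^2\big).
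\end{equation}

\subsection{Proof of the upper bound in (\ref{result1})}
The following estimate gives the upper bounds in both theorems.

\begin{prop}\label{prop-upper}
As $t\uparrow\infty$, uniformly in finite nonempty sets $B\subset\Z^d$,
\[
\big\langle e^{t\lambda(B)}\big\rangle\le|B|\exp\big\{t\,m(t)-(\chi+o(1))N(t)\big\}.
\]
\end{prop}

\begin{proof}
Fix $R>0$ and let $Q=B_{R\alpha}$. We first show that
\begin{equation}\label{Gamma}
\Gamma_Q(t)\le m(t)-(\chi+o(1))\,\alpha^{-2}.
\end{equation}
Fix $0<b<\sqrt{\pi/\rho}$. Use Lemma~\ref{lem-scales}(ii), and then Lemma~\ref{lem-lattice} with $a=b\alpha$. Uniformly in $g\in\Gcal(Q)$,
\begin{align*}
\alpha^{-d}\sum_{x\in Q}\widehat H_t\big(\alpha^dg(x)^2\big)
&\le\rho\sum_xg(x)^2\log\big(\alpha^dg(x)^2\big)+\eta_t\Big(\alpha^{-d}|Q|+\alpha^2\sum_xg(x)^{2+4/d}\Big)\\
&\le\Big(\frac{\rho b^2}\pi+o(1)\Big)\alpha^2\Ecal(g)-\rho d(1+\log b)+o(1).
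\end{align*}
For large $t$ the coefficient of $\alpha^2\Ecal(g)$ is less than one. So \eqref{identity} with $k=1$ gives
\[
\alpha^2\big(\Gamma_Q(t)-m(t)\big)\le-\rho d(1+\log b)+o(1),
\]
and \eqref{Gamma} follows on letting $b\uparrow\sqrt{\pi/\rho}$.

Now let $\theta=1-1/t$ and $u=t/\theta\sim t$. For large $t$ we have $Q\subset B_{2R\alpha(u)}$. By \eqref{Gamma} for $2R$ and $u$, and by Lemma~\ref{lem-scales}(iii), the right side of \eqref{Gamma} also bounds $\Gamma_Q(u)$. Lemma~\ref{lem-eig}(iii), shift invariance and Proposition~\ref{prop-key} then yield
\[
\big\langle e^{t\lambda(B)}\big\rangle\le e^{CN(t)/R^2}|B||Q|\,\big\langle e^{t\lambda(Q)}\big\rangle
\le|B||Q|\,t^{|Q|}\exp\Big\{t\,m(t)-\Big(\chi-\frac C{R^2}+o(1)\Big)N(t)\Big\}.
\]
Here $|Q|\,t^{|Q|}=e^{o(N(t))}$, because $|Q|=t^{o(1)}$. The error terms do not depend on $B$, and $R$ is arbitrary.
\end{proof}

Bound the supremum in \eqref{Lambda}, after exponentiation, by a sum. For $t,u\ge1$ we have $\sum_{j\ge0}e^{-uj}|B_{(j+30d)t}|\le Ct^d$, so Proposition~\ref{prop-upper} gives
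\begin{equation}\label{master}
\big\langle e^{u\Lambda(t)}\big\rangle\le Ct^d\exp\big\{u\,m(u)-(\chi+o(1))N(u)\big\}\qquad\text{as }u\uparrow\infty,\text{ uniformly in }t\ge1.
\end{equation}
By Lemma~\ref{lem-eig}(ii), $\langle U(t)^p\rangle\le(Ct^d)^p\langle e^{pt\Lambda(t)}\rangle$. Taking $u=pt$ in \eqref{master} proves the upper bound in \eqref{result1}.\qed

\subsection{Proof of the lower bound in (\ref{result1})}\label{sec-momlow}
Fix a nonnegative $\varphi\in C_c^\infty(\R^d)$ with $\|\varphi\|_2=1$, supported in $[-R,R]^d$, say. For large $t$ let $g_t(x)=c_t\alpha^{-d/2}\varphi(x/\alpha)$, where $c_t\to1$ is chosen such that $g_t\in\Gcal(B_{R\alpha})$. By \eqref{RR},
\begin{equation}\label{Zdef}
\lambda(B_{R\alpha})\ge m(t)+\frac{Z_t}{\alpha^2},\qquad\text{where}\quad
Z_t=\alpha^2\Big(\sum_x\xi(x)g_t(x)^2-\Ecal(g_t)-m(t)\Big).
\end{equation}
For every $k>0$, independence and \eqref{identity} give
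\begin{equation}\label{psi}
\begin{aligned}
\frac1{N(t)}\log\big\langle e^{kN(t)Z_t}\big\rangle
&=\alpha^{-d}\sum_{x\in B_{R\alpha}}\widehat H_t\big(kc_t^2\varphi(x/\alpha)^2\big)-k\alpha^2\Ecal(g_t)\\
&\longrightarrow\ \psi(k):=\rho k\log k-k\chi_\varphi.
\end{aligned}
\end{equation}
The limit follows from Lemma~\ref{lem-scales}(ii) and the convergence of Riemann sums.

Let $B=B_{R\alpha(pt)}$. By shift invariance, Lemma~\ref{lem-eig}(i), and \eqref{Zdef}--\eqref{psi} at time $pt$ with $k=1$,
\[
|B|\,\langle U(t)^p\rangle=\Big\langle\sum_{z\in B}U(t,z)^p\Big\rangle\ge\big\langle e^{pt\lambda(B)}\big\rangle
\ge\exp\big\{pt\,m(pt)-(\chi_\varphi+o(1))N(pt)\big\}.
\]
Since $|B|=t^{o(1)}$ and $\chi_\varphi$ can be taken arbitrarily close to $\chi$, Theorem~\ref{thm-mom} is proved.\qed

\section{The almost-sure asymptotics: Proof of Theorem~\ref{thm-as}}\label{sec-as}

For $c\in\R$ put $L_t(c)=m(\beta(t))+c\,\alpha(\beta(t))^{-2}$. By Lemma~\ref{lem-scales}(i) and (iii),
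\begin{equation}\label{dyadic}
L_{t'}(c)=L_t(c+o(1))\qquad\text{uniformly in }t'\in[t/2,2t].
\end{equation}
Hence an upper or lower bound $L_t(c)$ for a nondecreasing function of $t$ extends from large $t\in\{2^n\colon n\in\N\}$ to all large $t$, with $c+o(1)$ in place of $c$.

\subsection{Proof of the upper bound in (\ref{result2})}
Let $\eps>0$ and $u=\beta(t)/\rho$. Then $\rho N(u)\sim d\log t$, that is, $t^d=e^{(\rho+o(1))N(u)}$. Markov's inequality and \eqref{master} give
\[
\Prob\Big\{\Lambda(t)>m(u)+\frac{\rho-\chi+\eps}{\alpha(u)^2}\Big\}\le e^{-(\eps+o(1))N(u)}=t^{-\eps d/\rho+o(1)}.
\]
This is summable along $t=2^n$. Since $\rho-\rho\log\rho-\chi=-\widetilde\chi$, Lemma~\ref{lem-scales}(iii) shows that the threshold on the left equals $L_t(-\widetilde\chi+\eps+o(1))$. By the Borel--Cantelli lemma and \eqref{dyadic}, almost surely $\Lambda(t)\le L_t(-\widetilde\chi+2\eps)$ for all large $t$. The upper bound now follows from Lemma~\ref{lem-eig}(ii), because $t^{-1}\log(Ct^d)=o(\alpha(\beta(t))^{-2})$.\qed

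\subsection{Proof of the lower bound in (\ref{result2})}
Let $\varphi$, $R$, $Z_t$ and $\psi$ be as in Section~\ref{sec-momlow}. Fix $0<k<1/\rho$, and then $\eps>0$ so small that $k(\rho+\eps)<1-\eps$.

We first estimate the upper tail of $Z_t$ by Cram\'er's change of measure. Let $\Prob_t$ have density proportional to $e^{kN(t)Z_t}$ with respect to $\Prob$. For $0<\delta<k$, Markov's inequality and \eqref{psi} give
\[
\Prob_t\big\{\pm(Z_t-\psi'(k))>\eps\big\}\le\exp\big\{N(t)\big[\psi(k\pm\delta)-\psi(k)\mp\delta\psi'(k)-\delta\eps+o(1)\big]\big\}.
\]
For small $\delta$ this tends to zero, so $\Prob_t\{|Z_t-\psi'(k)|\le\eps\}\to1$. On this event the density is at most $e^{(k(\rho+\eps)+o(1))N(t)}$, because $k\psi'(k)-\psi(k)=\rho k$. Therefore
\begin{equation}\label{tail}
\Prob\{Z_t\ge\psi'(k)-\eps\}\ge e^{-(k(\rho+\eps)+o(1))N(t)}.
\end{equation}

Let $\tau=t^{1-\eps}$. The box $B_\tau$ contains $t^{d(1-\eps)+o(1)}$ disjoint translates of $B_{R\alpha(\beta(t))}$, and their principal eigenvalues are independent. By \eqref{Zdef} and \eqref{tail} at time $\beta(t)$, each eigenvalue is at least $L_t(\psi'(k)-\eps)$ with probability at least $t^{-dk(\rho+\eps)+o(1)}$. Hence
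\[
\Prob\big\{\lambda(B_\tau)<L_t(\psi'(k)-\eps)\big\}\le\exp\big\{-t^{\,d[1-\eps-k(\rho+\eps)]+o(1)}\big\}.
\]
By the Borel--Cantelli lemma and \eqref{dyadic}, almost surely $\lambda(B_\tau)\ge L_t(\psi'(k)-2\eps)$ for all large $t$.

It remains to move the walk to a good starting point. For $z\in B_\tau$, the paths of minimal length from $0$ to $z$ show that
\[
\P_0\{X_\tau=z\}\ge e^{-2d\tau}\prod_{i=1}^d\frac{\tau^{|z_i|}}{|z_i|!}\ge e^{-2d\tau}.
\]
Let $K=\essinf\xi(0)$. The Markov property at time $\tau$ and Lemma~\ref{lem-eig}(i) give, almost surely for large $t$,
\[
\log U(t)\ge(K-2d)\tau+\log\max_{z\in B_\tau}U(t-\tau,z)\ge(K-2d)\tau+(t-\tau)L_t(\psi'(k)-2\eps).
\]
By Lemma~\ref{lem-scales}, both $|m(\beta(t))|$ and $\alpha(\beta(t))$ are at most $t^{o(1)}$, whereas $\tau/t=t^{-\eps}$. Thus, almost surely,
\[
\liminf_{t\uparrow\infty}\alpha(\beta(t))^2\Big(\frac1t\log U(t)-m(\beta(t))\Big)\ge\psi'(k)-2\eps=\rho+\rho\log k-\chi_\varphi-2\eps.
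\]
Let $\eps\downarrow0$, then $k\uparrow1/\rho$, and finally $\chi_\varphi\to\chi$, each along a sequence. The right side tends to $-\widetilde\chi$, and Theorem~\ref{thm-as} is proved.\qed

\begin{thebibliography}{HKM06}

\bibitem[BGT87]{BGT87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press (1987).

\bibitem[BK01]{BK01} M.~Biskup and W.~K\"onig, Long-time tails in the parabolic Anderson model with bounded potential, \emph{Ann. Probab.} {\bf29}, 636--682 (2001).

\bibitem[BHK07]{BHK07} D.~Brydges, R.~van der Hofstad and W.~K\"onig, Joint density for the local times of continuous-time Markov chains, \emph{Ann. Probab.} {\bf35}, 1307--1332 (2007).

\bibitem[Ch12]{Ch12} X.~Chen, Quenched asymptotics for Brownian motion of renormalized Poisson potential and for the related parabolic Anderson models, \emph{Ann. Probab.} {\bf40}, 1436--1482 (2012).

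\bibitem[DZ98]{DZ98} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd edition, Springer (1998).

\bibitem[GKS07]{GKS07} N.~Gantert, W.~K\"onig and Z.~Shi, Annealed deviations of random walk in random scenery, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf43}, 47--76 (2007).

\bibitem[GH99]{GH99} J.~G\"artner and F.~den Hollander, Correlation structure of intermittency in the parabolic Anderson model, \emph{Probab. Theory Relat. Fields} {\bf114}, 1--54 (1999).

\bibitem[GK00]{GK00} J.~G\"artner and W.~K\"onig, Moment asymptotics for the continuous parabolic Anderson model, \emph{Ann. Appl. Probab.} {\bf10}, 192--217 (2000).

\bibitem[GM90]{GM90} J.~G\"artner and S.~Molchanov, Parabolic problems for the Anderson model I. Intermittency and related topics, \emph{Commun. Math. Phys.} {\bf132}, 613--655 (1990).

\bibitem[GM98]{GM98} J.~G\"artner and S.~Molchanov, Parabolic problems for the Anderson model II. Second-order asymptotics and structure of high peaks, \emph{Probab. Theory Relat. Fields} {\bf111}, 17--55 (1998).

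\bibitem[GK09]{GK09} G.~Gr\"uninger and W.~K\"onig, Potential confinement property of the parabolic Anderson model, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf45}, 840--863 (2009).

\bibitem[HKM06]{HKM06} R.~van der Hofstad, W.~K\"onig and P.~M\"orters, The universality classes in the parabolic Anderson model, \emph{Commun. Math. Phys.} {\bf267}, 307--353 (2006). Statement numbers refer to arXiv:math/0504102.

\bibitem[KS10]{KS10} W.~K\"onig and S.~Schmidt, The parabolic Anderson model with acceleration and deceleration, arXiv:1010.3353 (2010).

\bibitem[LL01]{LL01} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd edition, American Mathematical Society (2001).

\bibitem[Me11]{Me11} B.~Metzger, An effective medium approach to the asymptotics of the statistical moments of the parabolic Anderson model and Lifshitz tails, arXiv:1106.5728 (2011).

\bibitem[Ni59]{Ni59} L.~Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa (3)} {\bf13}, 115--162 (1959).

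\end{thebibliography}
\end{document}
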